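# A SOLVABILITY CRITERION FOR THE DIRICHLET PROBLEM FOR THE RICCATI EQUATION WITH SUBQUADRATIC GROWTH IN THE GRADIENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem $-\Delta u=|\nabla u|^q+\omega$ in $\Omega$, $u=0$ on $\partial\Omega$, where $\omega$ is an arbitrary nonnegative Radon measure. The admissible data were characterized by Hansson, Maz'ya and Verbitsky for $q>2$, and by Frazier and Verbitsky for $q=2$. For $1<q<2$, a criterion was available for compactly supported measures.

We settle the range $1<q<2$, for all measures and in every bounded Lipschitz domain. The criterion is a weighted trace inequality for test functions which need not vanish on the boundary. It is necessary with one constant and sufficient with another, both independent of $\omega$. In smooth domains, the classical condition, together with integrability against the distance to the boundary, turns out to be the right one if and only if $q<(n+1)/n$.

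**Keywords:** Riccati equation, gradient source term, measure data, a priori estimates, quantitative Hopf lemma, weighted Hardy inequalities, Lipschitz domains.

## 1. Introduction and main results.

This paper deals with the Dirichlet problem
$$-\Delta u=|\nabla u|^q+\omega\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\omega$}$$
Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain with Green function $G$, and $\omega$ is a nonnegative, possibly infinite, Radon measure in $\Omega$. A solution is a function $u\in W^{1,q}_{loc}(\Omega)$ such that $u=G(|\nabla u|^q)+G\omega$. In $C^2$ domains this is the usual notion of very weak solution. We write $p=q/(q-1)$ and $\delta(x)=\mathrm{dist}(x,\partial\Omega)$.

The question of which measures are admissible goes back to Hansson, Maz'ya and Verbitsky [13], who answered it in $\mathbb R^n$ for all $q>1$. In a smooth bounded domain, and for $q>2$, they showed that the inequality
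$$\int_\Omega|v|^p\,d\omega\le A\int_\Omega|\nabla v|^p\,dx,\qquad v\in C_c^\infty(\Omega), \tag{1.1}$$
is necessary with one constant $A$ and sufficient with a smaller one. The case $q=2$, left open in [13], was solved by Frazier and Verbitsky [10, 11] through the substitution $u\mapsto e^u$. There, (1.1) has to be complemented by the exponential integrability of the balayage of $\omega$.

For $1<q<2$ no such substitution exists. Phuc [21] and Nguyen and Phuc [19] proved, even for quasilinear operators, that a capacitary condition relative to the whole space is sufficient. They know it to be necessary only when $\omega$ has compact support. It forces $\omega$ to be finite, and so it excludes admissible data as simple as small multiples of $1/\delta$ in a ball. For $q<(n+1)/n$ and smooth $\Omega$, the linear estimates of [5] give existence when $\int\delta\,d\omega$ is small. Related problems with boundary data are treated in [4] and, for the absorption equation, in [20]. To our knowledge, no necessary and sufficient condition for $(P_\omega)$ was known in this range for measures that reach the boundary, even in a ball.

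Our purpose is to give such a condition. From now on we assume
$$1<q<2,\qquad\text{so that}\qquad \beta:=p-2=\frac{2-q}{q-1}>0 .$$
Fix $x_0\in\Omega$ and set $\varphi=\min(1,G(x_0,\cdot))$. This weight is comparable to $\delta$ if $\Omega$ is of class $C^2$. For $0<t\le1$ define
$$\|v\|_t^p=\int_\Omega\Bigl(|\nabla v|^p+\frac{|v|^p}{(\delta+t)^p}\Bigr)\varphi\,dx,\qquad [\omega]_t=\sup\Bigl\{\int_\Omega|v|^p\varphi\,d\omega\ ;\ v\in C^\infty(\mathbb R^n),\ \|v\|_t\le1\Bigr\}.$$
No boundary condition is imposed on $v$. Clearly
$$[\omega]_t\le[\omega]_s\le(s/t)^p\,[\omega]_t,\qquad t\le s. \tag{1.2}$$
We denote by $M(u)$ the mean value of $u$ over $B(x_0,\delta(x_0)/2)$.

The first result is an a priori estimate for nonnegative supersolutions, whatever their boundary behavior.

**Theorem 1.** *There is a constant $A_1=A_1(\Omega,x_0,q)$ with the following property. If $0\le u\in W^{1,q}_{loc}(\Omega)$ satisfies $-\Delta u\ge|\nabla u|^q+\omega$ in $\mathcal D'(\Omega)$, then*
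$$\bigl[\omega+|\nabla u|^q\,dx\bigr]_t\le A_1\qquad\text{for }\ t=(1+M(u))^{-1/\beta}.$$

The converse holds, with the same relation between $t$ and the size of the solution.

**Theorem 2.** *There are constants $A_0,C_0>0$, depending only on $\Omega,x_0,q$, such that if $[\omega]_t\le A_0$ for some $t\in(0,1]$, then $(P_\omega)$ has a solution with $M(u)\le C_0t^{-\beta}$.*

Together these give the criterion. Put $[\omega]_*=\lim_{t\to0}[\omega]_t$.

**Theorem 3.** *Let $\omega\ne0$. There is $\lambda^*\in[0,\infty)$ such that $(P_{\lambda\omega})$ has a solution for $0\le\lambda<\lambda^*$ and none for $\lambda>\lambda^*$, and*
$$\frac{A_0}{[\omega]_*}\le\lambda^*\le\frac{A_1}{[\omega]_*}.$$
*In particular, $\lambda^*>0$ if and only if, for some $C$,*
$$\int_\Omega|v|^p\varphi\,d\omega\le C\int_\Omega\bigl(|\nabla v|^p+|v|^p\bigr)\varphi\,dx\qquad\text{for all }v\in C^\infty(\mathbb R^n).$$

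In a smooth domain, (1.1) and $\int\delta\,d\omega<\infty$ are obvious necessary conditions. Our last result says exactly when they suffice.

**Theorem 4.** *Let $\Omega$ be of class $C^2$.*

*(i) If $q<(n+1)/n$ and $\int\delta\,d\omega<\infty$, then $[\omega]_*$ is comparable to*
$$N(\omega)=\sup_{x\in\Omega}\ \delta(x)^{p-n}\,\omega\bigl(B(x,\delta(x)/2)\bigr),$$
*and to the best constant in (1.1), with constants independent of $\omega$. Thus no smallness of $\int\delta\,d\omega$ is required.*

*(ii) If $(n+1)/n\le q<2$, there is a function $0\le\omega\in C(\Omega)$ which satisfies (1.1) and $\int\delta\,\omega\,dx<\infty$, but for which $(P_{\lambda\omega})$ has no solution for any $\lambda>0$.*

**Remarks 1.1.** (a) By Maz'ya's truncation argument [17], $[\omega]_t$ is comparable to the supremum of $\int_K\varphi\,d\omega/\mathrm{cap}_t(K)$ over compact sets $K\subset\Omega$, where $\mathrm{cap}_t(K)=\inf\{\|v\|_t^p;\ v\ge1\text{ on }K\}$.

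(b) The parameter $t$ cannot be fixed once and for all. In a $C^2$ domain, $\omega=A_0(\delta+t)^{-p}$ is admissible for every $t$ by Theorem 2. Taking $v=1$ shows that $[\omega]_s\to\infty$ as $t\to0$, for each fixed $s$.

(c) As in [13], the constants $A_0$ and $A_1$ do not coincide. We do not treat signed data or quasilinear operators.

The idea behind Theorem 1 is taken from Souplet [22], who used it to obtain $L^\infty$ bounds for $-\Delta u=\mu(x)|\nabla u|^2+\lambda c(x)u+h(x)$. He first estimates $u$ on one interior ball. The quantitative Hopf lemma of Brezis and Cabré [7] turns this into a bound for the whole right-hand side in $L^1(\delta\,dx)$. This bound contains a weighted gradient estimate, which is then exploited through a Hardy inequality for functions that do not vanish on the boundary [22, Lemma 5 and Proposition 2]. With weight $\delta$ and exponent $q$, such a Hardy inequality is available precisely when $q<2$. We run this argument at all scales simultaneously, with a test function inside the Hardy inequality (Proposition 1).

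Theorem 2 does not follow from a contraction argument alone, because its solutions are not small. We solve the problem for a Green operator truncated at distance $\delta+t$, absorb the truncation error by a barrier, and conclude by the method of supersolutions.

Several tools are borrowed. Trees of Whitney cubes are used in a similar way in [3, 16]. The interior estimate is that of Maz'ya and Verbitsky [18]. The barrier combines Ancona's strong barrier [2] with the profile $\delta^{-\beta}$ of Lasry and Lions [15]. The compactness argument is in the spirit of Alaa and Pierre [1].

## 2. Proof of the a priori estimate.

Throughout, $C,c$ are positive constants independent of $t,u,v,\omega$. They may depend on a dilation factor $\Lambda$ when one appears. We write
$$dm=\varphi\,dx,\qquad d\nu=\varphi\,d\omega,\qquad\rho=\delta+t.$$

### 2.1. Whitney cubes and the Green function.

Let $\mathcal W$ be the family of maximal dyadic cubes $Q\subset\Omega$ with $\mathrm{dist}(Q,\partial\Omega)\ge100\,\mathrm{diam}\,Q$. We denote by $\ell_Q$ the side of $Q$, by $x_Q$ its center, by $\Lambda Q$ its closed concentric dilate, and by $v_Q$ the mean of $v$ over $Q$. Let $Q_0$ be the cube containing $x_0$.

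These cubes partition $\Omega$, and the cubes $10Q$ have bounded overlap. The sides of two touching cubes differ by a factor at most $2$, so each lies in five times the other. On $10Q$ we have $\delta\approx\ell_Q$ and, by Harnack's inequality, $\varphi\approx\varphi_Q$. We put $m_Q=m(Q)=\ell_Q^n\varphi_Q$.

The following lemma is proved in the appendix.

**Lemma 1.** *Each $Q\ne Q_0$ can be assigned a touching cube $Q^+$, its parent, in such a way that the successive ancestors $Q=Q^{(0)},Q^{(1)},\dots$ end at $Q_0$ and satisfy $\ell_Q\le C\theta^j\ell_{Q^{(j)}}$, for a fixed $\theta<1$.*

The sides thus grow geometrically along the line of ancestors. Hence there is $\Lambda_0$ such that, for $s>0$,
$$Q\subset\Lambda_0Q^{(j)}\ \text{ for all }j,\qquad\sum_j\ell_{Q^{(j)}}^{-s}\le C(s)\,\ell_Q^{-s}. \tag{2.1}$$

We use three classical properties of Lipschitz domains [8, 14]. Let $\varpi$ be the harmonic measure at $x_0$. There are $\alpha_0\in(0,1]$ and $\Lambda_*$ such that, for every $\Lambda\ge1$, $P\in\mathcal W$ and $x,y\in\Omega\cap\Lambda P$,
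$$\varphi(x)\le C\,(\delta(x)/\ell_P)^{\alpha_0}\varphi_P, \tag{2.2}$$
$$G(x,y)\approx\frac{\varphi(x)}{\varphi_P}\,\frac{\ell_P^2}{m_P}\,\varphi(y)\qquad\text{if }|x-y|\ge\ell_P/\Lambda, \tag{2.3}$$
$$\varpi(\Lambda P)\approx\ell_P^{-2}m_P\qquad\text{if }\Lambda\ge\Lambda_*. \tag{2.4}$$
Here (2.2) is the Carleson estimate combined with boundary Hölder continuity. Estimate (2.3) is the boundary Harnack principle applied in each variable; see also [6]. Estimate (2.4) is the comparison of harmonic measure with the Green function.

Comparing $G$ with the fundamental solution in $10Q$, and using (2.3) on the boundary of that cube, we also get
$$\ell_Q^{-1}G(x,y)+|\nabla_xG(x,y)|\le C|x-y|^{1-n},\qquad x\in Q,\ y\in3Q. \tag{2.5}$$

The cubes $\Lambda_*Q$ with a given side have bounded overlap. So (2.4) gives
$$\sum_{\ell_Q=r,\ Q\cap\Lambda P\ne\emptyset}m_Q\le C(r/\ell_P)^2m_P. \tag{2.6}$$
Summing over dyadic $r\le C\ell_P$, we obtain
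$$\int_{\Omega\cap\Lambda P}\delta^{-s}\,dm\le C(s)\,\ell_P^{-s}m_P,\qquad s<2. \tag{2.7}$$

Finally, let $u\ge0$ be superharmonic with $-\Delta u=\omega$. Then $u\ge G\omega$. For each $y$, at least half of $P$ lies at distance $\ge\ell_P/4$ from $y$. Averaging (2.3) over $x\in P$ therefore yields the local form of the quantitative Hopf lemma:
$$\nu(\Omega\cap\Lambda P)\le C\,\ell_P^{-2}m_P\,u_P. \tag{2.8}$$

### 2.2. A weighted Hardy inequality.

By (1.2), it is enough to prove Theorems 1 and 2 when $t$ is a dyadic number with $t\le\ell_{Q_0}$. In Theorem 1 we then take $t\approx(1+M(u))^{-1/\beta}$.

Call $Q$ a *root* if $\ell_Q\ge t$. Write $P\succeq Q$ if $P$ belongs to the sequence $Q^{(0)},Q^{(1)},\dots$, stopped at its first root. If $\ell_Q\le t$, the sides of the cubes $P\succeq Q$ are at most $t$ and take every dyadic value in $[\ell_Q,t]$. A cube with $\ell_Q>t$ is related only to itself.

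For a family of numbers $(F_Q)$, set $DF_Q=F_Q$ if $Q$ is a root, and $DF_Q=F_Q-F_{Q^+}$ otherwise. Then
$$F_Q=\sum_{P\succeq Q}DF_P .$$
For $v\in C^\infty(\mathbb R^n)$ put $\gamma_Q=|Dv_Q|/\ell_Q$. Poincaré's inequality in $5Q$, and the fact that $\rho\approx\ell_Q$ on roots, give
$$\sum_Q\gamma_Q^p\,m_Q\le C\|v\|_t^p. \tag{2.9}$$
For a nonnegative family $h=(h_Q)$ define
$$H(h,v)=\sum_Q(h_Q/\ell_Q)^q\,|v_Q|^p\,m_Q .$$

The next inequality is used in both directions of the criterion. Its proof is in the appendix.

**Proposition 1.** *If $0\le h_Q\le A\ell_Q^{-\beta}$ for all $Q$, then*
$$H(h,v)\le C\,H\bigl((Dh)_+,v\bigr)+CA^q\|v\|_t^p .$$

We shall also need the local condition
$$\int_{5Q}|v|^p\,d\omega\le A\int_{6Q}\bigl(|\nabla v|^p+\ell_Q^{-p}|v|^p\bigr)dx\qquad\text{for all }Q\in\mathcal W,\ v\in C^\infty(\mathbb R^n). \tag{$L_A$}$$
By a cut-off, each of (1.1) and $[\omega]_t\le A$ implies $(L_{CA})$.

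**Lemma 2.** *Assume $(L_A)$. Then*
$$\nu(5Q)\le CA\,\ell_Q^{-p}m_Q, \tag{2.10}$$
$$\int_\Omega|v|^p\,d\nu\le C\sum_Q|v_Q|^p\nu(Q)+CA\|v\|_t^p, \tag{2.11}$$
$$\sum_Q|v_Q|^p\nu(5Q)\le C\int_\Omega|v|^p\,d\nu+CA\|v\|_t^p. \tag{2.12}$$

*Proof.* Taking $v=1$ gives (2.10). Applying $(L_A)$ to $v-v_Q$, and then Poincaré's inequality, we get $\int_{5Q}|v-v_Q|^pd\nu\le CA\int_{6Q}|\nabla v|^pdm$. Summation over $Q$ gives (2.11) and (2.12). ∎

### 2.3. Proof of Theorem 1.

Replacing $\omega$ by the larger measure $-\Delta u$, we may assume that $-\Delta u=\omega\ge|\nabla u|^q\,dx$. We must show that $[\omega]_t\le C$.

**Step 1: interior estimates.** For $v\in C_c^\infty(\Omega)$, testing with $|v|^p$ gives, as in [13],
$$\int|v|^pd\omega\le p\int|v|^{p-1}|\nabla u||\nabla v|\,dx\le p\Bigl(\int|v|^pd\omega\Bigr)^{1/q}\|\nabla v\|_{L^p}.$$
Hence (1.1) holds with $A=p^p$, and Lemma 2 applies with $A=C$.

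By Poincaré's inequality and (2.10), for $Q\ne Q_0$,
$$\Bigl(\frac{|u_Q-u_{Q^+}|}{\ell_Q}\Bigr)^qm_Q\le C\int_{5Q}|\nabla u|^q\,dm\le C\nu(5Q)\le C\ell_Q^{-p}m_Q. \tag{2.13}$$
Since $p/q-1=\beta$, this means that $|u_Q-u_{Q^+}|\le C\ell_Q^{-\beta}$. Summing over all the ancestors of $Q$ and using (2.1), we obtain
$$u_Q\le u_{Q_0}+C\ell_Q^{-\beta}\le C\bigl(M(u)+\ell_Q^{-\beta}\bigr).$$
Set $h_Q=u_Q$ if $\ell_Q\le t$, and $h_Q=0$ otherwise. By the choice of $t$, we have $h_Q\le C\ell_Q^{-\beta}$ for all $Q$.

**Step 2: use of the Hardy inequality.** Fix $v\in C^\infty(\mathbb R^n)$ and put
$$X=\int_\Omega|v|^pd\nu,\qquad Y=\|v\|_t^p .$$
By (2.8) with $P=Q_0$ and $\Lambda$ large, $\nu$ is finite. Hence $X<\infty$.

If $Q$ is not a root, (2.13) gives $(|Dh_Q|/\ell_Q)^qm_Q\le C\nu(5Q)$. If $Q$ is a root, then $(h_Q/\ell_Q)^q|v_Q|^p\le C\gamma_Q^p$, because $(\beta+1)q=p$. Proposition 1, (2.9) and (2.12) now yield
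$$H(h,v)\le C(X+Y). \tag{2.14}$$

**Step 3: use of the Hopf lemma.** By convexity, $|v_Q|^p\le p\sum_{P\succeq Q}|v_P|^{p-1}\ell_P\gamma_P$. Exchanging the order of summation, and using (2.1), (2.8) and Hölder's inequality, we find
$$\sum_{\ell_Q\le t}|v_Q|^p\nu(Q)\le p\sum_{\ell_P\le t}|v_P|^{p-1}\ell_P\gamma_P\,\nu(\Omega\cap\Lambda_0P)\le C\sum_P\frac{h_P}{\ell_P}|v_P|^{p-1}\gamma_P\,m_P\le C\,H(h,v)^{1/q}\,Y^{1/p}.$$
If $\ell_Q>t$, then $|v_Q|^p\nu(Q)\le C\gamma_Q^pm_Q$ by (2.10). With (2.11) and (2.14), this gives
$$X\le CY+C(X+Y)^{1/q}Y^{1/p}.$$
Since $X$ is finite, $X\le CY$. ∎

## 3. Proofs of Theorems 2 and 3.

### 3.1. Reduction to the construction of a supersolution.

**Proposition 2.** *Let $\nu(\Omega)<\infty$ and $0\le\bar f\in L^1(m)$. If $\bar u=G\omega+G\bar f$ satisfies $|\nabla\bar u|^q\le\bar f$, then $(P_\omega)$ has a solution $u\le\bar u$.*

*Proof.* We use two standard facts about Green potentials. A nonnegative superharmonic function lying below a potential is a potential. If the larger potential belongs to $H_0^1(\Omega)$, so does the smaller one, and its Dirichlet integral is not larger. Note that $\varphi$ is a potential with $\int|\nabla\varphi|^2=1$.

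**Step 1: approximation.** Let $\Phi_k(\zeta)=\min(k,|\zeta|^q)$, which is Lipschitz with some constant $L_k$. The map $f\mapsto\Phi_k(\nabla G\omega+\nabla Gf)$ is continuous and compact on $\{f\in L^2(\Omega);\ 0\le f\le k\}$. By Schauder's theorem it has a fixed point $f_k$. Set $u_k=G\omega+Gf_k$.

The function $z=(Gf_k-G\bar f)_+=Gf_k-\min(Gf_k,G\bar f)$ belongs to $H_0^1(\Omega)$. Moreover,
$$-\Delta(Gf_k-G\bar f)=f_k-\bar f\le\Phi_k(\nabla u_k)-\Phi_k(\nabla\bar u)\le L_k|\nabla(Gf_k-G\bar f)|.$$
Kato's inequality gives $-\Delta z\le L_k|\nabla z|$, so $z=0$ by the weak maximum principle [12, Theorem 8.1]. Thus $Gf_k\le G\bar f$ almost everywhere, and hence everywhere, since both functions are superharmonic.

**Step 2: uniform integrability.** For $j\ge1$, the function $\psi_j=\min(\varphi,\bar u/j)$ is the potential of a measure $\pi_j\ge0$. Therefore
$$\int_{\{\bar u\ge j\varphi\}}f_k\,dm\le\int f_k\psi_j\,dx=\int Gf_k\,d\pi_j\le\int G\bar f\,d\pi_j=\int\bar f\psi_j\,dx=:\varepsilon_j .$$
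By dominated convergence, $\varepsilon_j\to0$.

The potential $\min(u_k,j\varphi)$ has Dirichlet integral at most $j^2$, and it equals $u_k$ on $\{\bar u<j\varphi\}$. So, for every measurable set $B\subset\Omega$,
$$\int_Bf_k\varphi\,dx\le\varepsilon_j+j^q|B|^{1-q/2}.$$
The sequence $(f_k\varphi)$ is therefore bounded in $L^1(\Omega)$ and uniformly integrable.

**Step 3: passage to the limit.** Both $Gf_k$ and $\Delta Gf_k$ are bounded in $L^1_{loc}$. Along a subsequence, $u_k\to u$ in $W^{1,1}_{loc}$, and $\nabla u_k\to\nabla u$ almost everywhere. By Vitali's theorem, $f_k\to|\nabla u|^q$ in $L^1(m)$. By (2.3) and (2.5), $G$ is continuous from $L^1(m)$ to $L^1_{loc}$. Hence $u=G\omega+G(|\nabla u|^q)$. ∎

### 3.2. A barrier.

Put $\alpha=\alpha_0/2$ and $\xi=G(\delta^{\alpha-2})$.

**Lemma 3.** *We have $\xi\approx\delta^\alpha$. Moreover, there are a constant $c_1>0$, independent of $t$, and a potential $w\in C^2(\Omega)$ such that*
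$$0\le w\le t^{-\beta},\qquad-\Delta w\ge2|\nabla w|^q+c_1\rho^{-\beta-1}\delta^{-1}.$$

*Proof.* Let $x\in Q$. By (2.3) and (2.5), the points $y\in3Q$ contribute to $\xi(x)$ an amount comparable to $\ell_Q^\alpha$.

For any other $y\in\Omega$ there is $P=Q^{(j)}$ with $\ell_P\le|x-y|\le C\ell_P$. Then (2.2) and (2.3) give $G(x,y)\le C(\ell_Q/\ell_P)^{\alpha_0}\ell_P^2\varphi(y)/m_P$. By (2.7) and (2.1), these points contribute at most
$$C\sum_j\bigl(\ell_Q/\ell_{Q^{(j)}}\bigr)^{\alpha_0}\ell_{Q^{(j)}}^{\alpha}\le C\ell_Q^\alpha .$$
Thus $\xi\approx\delta^\alpha$. By interior estimates, $\xi\in C^2(\Omega)$ and $|\nabla\xi|\le C\delta^{\alpha-1}$.

For $0<\varepsilon\le1$ let
$$w=\varepsilon\bigl(t^{-\beta}-(\xi+t^\alpha)^{-\beta/\alpha}\bigr),\qquad\Theta=\rho^{-\beta-\alpha}\delta^{\alpha-2}.$$
Then $w$ is a concave increasing function of $\xi$, and $\xi+t^\alpha\approx\rho^\alpha$. It follows that $-\Delta w\ge c\varepsilon\Theta$ and
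$$|\nabla w|^q\le C\varepsilon^q\bigl(\rho^{-\beta-\alpha}\delta^{\alpha-1}\bigr)^q=C\varepsilon^q\,\Theta\,(\delta/\rho)^{(\alpha+\beta)(q-1)}\le C\varepsilon^q\Theta .$$
Also $\rho^{-\beta-1}\delta^{-1}\le\Theta$. It suffices to fix $\varepsilon$ small. Finally, $w$ is a potential, because it is superharmonic and tends to $0$ at $\partial\Omega$. ∎

### 3.3. The truncated Green operator.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Define
$$\chi_y(x)=\chi\Bigl(\frac{|x-y|}{\rho(y)}\Bigr),\qquad G_t\omega(x)=\int_\Omega G(x,y)\chi_y(x)\,d\omega(y).$$
On the support of $\chi_y$ we have $|x-y|\le\rho(x)/3$ and $\rho(x)\approx\rho(y)$. On the support of $\nabla\chi_y$ we have, in addition, $|x-y|\ge\rho(x)/10$.

**Proposition 3.** *Assume $[\omega]_t\le A$. Then:*

*(i) $\bigl[\,|\nabla G_t\omega|^qdx\,\bigr]_t\le CA^q$;*

*(ii) $G\omega-G_t\omega=GE$, for a function $E$ with $|E|\le CA\,\rho^{-\beta-1}\delta^{-1}$.*

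The interior part of (i) rests on the following known result.

**Lemma 4** (Maz'ya and Verbitsky [18]). *Let $Q$ be a cube and $\omega$ a nonnegative measure on $3Q$ such that*
$$\int|v|^pd\omega\le A\int_{\mathbb R^n}\bigl(|\nabla v|^p+\ell_Q^{-p}|v|^p\bigr)dx,\qquad v\in C_c^\infty(\mathbb R^n).$$
*Let $V(x)=\int|x-y|^{1-n}d\omega(y)$. Then $\int_QV^qdx\le CA^{q-1}\omega(3Q)$, and the measure $\mathbf 1_QV^qdx$ satisfies the same inequality as $\omega$, with $CA^q$ in place of $A$. Here $C=C(n,p)$.*

Indeed, by scaling one may take $\ell_Q=A=1$. Then $V$ is dominated on $Q$ by the Bessel potential of $\omega$ of order one. The first assertion follows by duality. The second is the theorem of [18] if $p\le n$, and it follows from the first and Morrey's embedding if $p>n$.

*Proof of Proposition 3.* Taking $v=1$ shows that $\nu$ is finite.

**Step 1: a pointwise bound.** With a large constant $\Lambda_1$, let
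$$S_P=\Omega\cap\Lambda_1P\ \text{ if }\ell_P\le t,\qquad S_P=\Omega\cap B(x_P,\rho(x_P)/2)\ \text{ if }\ell_P>t,$$
and put
$$b_P=\ell_P^2\,\nu(S_P)/m_P,\qquad h_Q=\sum_{P\succeq Q}b_P .$$

Let $x\in Q$ and $y\in\Omega\setminus3Q$, with $|x-y|\le\rho(x)/3$. We claim that there is $P\succeq Q$ such that
$$\ell_P\le|x-y|\le C\ell_P,\qquad y\in S_P,\qquad G(x,y)+\delta(x)|\nabla_xG(x,y)|\le C\ell_P^2\varphi(y)/m_P. \tag{3.1}$$
If $Q$ is a root, take $P=Q$. Otherwise $|x-y|\le Ct$, and we take $P\succeq Q$ whose side is the largest dyadic number not exceeding $\min(|x-y|,t)$. In both cases $y\in S_P$, provided $\Lambda_1$ is large enough. The bound on $G$ follows from (2.2) and (2.3). The gradient bound follows because $G(\cdot,y)$ is positive and harmonic in $B(x,\ell_Q)$.

Combining (3.1) with (2.5), we obtain
$$|\nabla G_t\omega(x)|\le CV_Q(x)+C\,\frac{h_Q}{\ell_Q}\quad(x\in Q),\qquad V_Q(x)=\int_{3Q}|x-y|^{1-n}d\omega(y). \tag{3.2}$$

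**Step 2: test functions.** For a suitable $\Lambda_2$, there are functions $0\le\eta_P\in C_c^\infty(\mathbb R^n)$ such that
$$\eta_P=1\text{ on }S_Q\text{ whenever }P\succeq Q,\qquad|\nabla\eta_P|+\eta_P/\rho\le C\ell_P^{-1}\mathbf 1_{\Lambda_2P}\ \text{ in }\Omega.$$
For $\ell_P\le t$, this follows from (2.1) and $\rho\ge t$. For $\ell_P>t$, take $\eta_P$ supported in $B(x_P,3\rho(x_P)/4)$, where $\rho\ge\rho(x_P)/4$.

For a nonnegative family $a=(a_P)$, set $\Psi_a=\sum_P\ell_Pa_P\eta_P$. We claim that
$$\int_\Omega\Psi_a^p\,d\nu\le CA\sum_Pa_P^p\,m_P. \tag{3.3}$$
By monotone convergence we may assume that the sum is finite. A point $x\in\Omega$ lies in $\Lambda_2P$ for boundedly many cubes $P$ of each side, and only if $\ell_P\ge c\,\delta(x)$. Hölder's inequality therefore gives
$$\Bigl(\sum_Pa_P\mathbf 1_{\Lambda_2P}\Bigr)^p\le C\sum_Pa_P^p\,\frac{\ell_P}{\delta}\,\mathbf 1_{\Lambda_2P}.$$
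By (2.7) with $s=1$, we deduce $\|\Psi_a\|_t^p\le C\sum a_P^pm_P$, and (3.3) follows.

Applying (3.3) with a single nonzero coefficient, and then using (2.1), we get
$$b_P\le CA\,\ell_P^{-\beta},\qquad h_Q\le CA\,\ell_Q^{-\beta}. \tag{3.4}$$

**Step 3: the boundary part.** We show that
$$H(h,v)\le CA^q\|v\|_t^p. \tag{3.5}$$
Since $Dh=b$, Proposition 1 and (3.4) reduce this to the same bound for $H(b,v)$.

Let $\Sigma$ be a finite partial sum of $H(b,v)$. Put $a_Q=(b_Q/\ell_Q)^{q-1}|v_Q|$ for the cubes occurring in $\Sigma$, and $a_Q=0$ for the others. Then
$$\Sigma=\sum_Qa_Q^pm_Q=\sum_Q\ell_Qa_Q|v_Q|^{p-1}\nu(S_Q).$$
On $S_Q$ we have $|v_Q|\le\sum_{P\succeq Q}\ell_P\gamma_P\le\Psi_\gamma$. By Hölder's inequality, (3.3) and (2.9),
$$\Sigma\le\int_\Omega\Psi_a\Psi_\gamma^{p-1}\,d\nu\le(CA\Sigma)^{1/p}\bigl(CA\|v\|_t^p\bigr)^{1/q}.$$
Hence $\Sigma\le CA^q\|v\|_t^p$, which proves (3.5).

**Step 4: proof of (i).** Since $(L_{CA})$ holds, Lemma 4 applies to the restriction of $\omega$ to $3Q$. Write $v=(v-v_Q)+v_Q$, and use Lemma 4 with a cut-off of $v-v_Q$. With Poincaré's inequality, this gives
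$$\int_QV_Q^q|v|^p\,dm\le CA^q\int_{6Q}|\nabla v|^p\,dm+CA^{q-1}|v_Q|^p\nu(3Q).$$
By (3.4) we have $(h_Q/\ell_Q)^q\le CA^q\ell_Q^{-p}$, so that
$$\int_Q(h_Q/\ell_Q)^q|v|^p\,dm\le CA^q\int_Q|\nabla v|^p\,dm+C(h_Q/\ell_Q)^q|v_Q|^pm_Q .$$
We sum over $Q$. Assertion (i) follows from (3.2), (2.12), (3.5) and $[\omega]_t\le A$.

**Step 5: proof of (ii).** Let
$$R(x)=G\omega(x)-G_t\omega(x)=\int G(x,y)(1-\chi_y(x))\,d\omega(y).$$
The integrand vanishes for $|x-y|\le t/8$. By (2.3), $R$ is smooth in $\Omega$ and tends to $0$ at $\partial\Omega$. Moreover,
$$E:=-\Delta R=\int\bigl(2\nabla_xG\cdot\nabla\chi_y+G\,\Delta\chi_y\bigr)\,d\omega(y).$$
Only points with $|x-y|\approx\rho(x)$ contribute to this integral. For them, the cube $P$ in (3.1) satisfies $\ell_P\approx\rho(x)$. Hence, by (3.4),
$$|E|\le CA\rho^{-\beta}\bigl(\rho^{-1}\delta^{-1}+\rho^{-2}\bigr)\le CA\rho^{-\beta-1}\delta^{-1}.$$
In particular, $G|E|$ is bounded by a multiple of $\xi$. So $R-GE$ is harmonic and tends to $0$ at $\partial\Omega$, which gives $R=GE$. ∎

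### 3.4. Conclusion.

*Proof of Theorem 2.* Let $\mathcal X$ be the space of measurable vector fields $F$ on $\Omega$ with $\|F\|=[\,|F|^qdx\,]_t^{1/q}<\infty$. It is a Banach space, by Minkowski's inequality and Fatou's lemma. Define
$$\mathcal TF=\nabla G_t\bigl(\omega+2|F|^qdx\bigr).$$
Applying Proposition 3(i) to the positive and negative parts of a signed measure, and using Hölder's inequality, we obtain
$$\|\mathcal TF\|\le C_2\bigl(A_0+2\|F\|^q\bigr),\qquad\|\mathcal TF-\mathcal TF'\|\le C\bigl(\|F\|+\|F'\|\bigr)^{q-1}\|F-F'\|.$$
For $A_0$ small, independently of $t$, the map $\mathcal T$ is therefore a contraction of the ball $\|F\|\le2C_2A_0$. Let $F$ be its fixed point and $\tilde\omega=\omega+2|F|^qdx$. Then $F=\nabla G_t\tilde\omega$, and $[\tilde\omega]_t\le2A_0$ if $A_0$ is small.

Let $E$ be the function associated with $\tilde\omega$ by Proposition 3(ii). Decreasing $A_0$, we may assume that $|E|\le c_1\rho^{-\beta-1}\delta^{-1}$. With $w$ as in Lemma 3, set
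$$\bar u=G_t\tilde\omega+w=G\omega+G\bar f,\qquad\bar f=2|F|^q-\Delta w-E .$$
Then $\bar f\in L^1(m)$ and
$$\bar f\ge2|F|^q+2|\nabla w|^q\ge|\nabla\bar u|^q .$$
Proposition 2 provides a solution $u\le\bar u\le G\tilde\omega+t^{-\beta}$.

Finally, taking $v=1$ in the definition of $[\tilde\omega]_t$, and using (2.6) with $P=Q_0$, we get
$$M(G\tilde\omega)\le C\int\varphi\,d\tilde\omega\le C\int_\Omega\rho^{-p}dm\le C\sum_{r\ \mathrm{dyadic}}r^2(r+t)^{-p}\le Ct^{-\beta}.\qquad∎$$

*Proof of Theorem 3.* By (2.10), $[\omega]_*>0$. If $u$ solves $(P_{\lambda\omega})$ and $0<\kappa<1$, then Proposition 2, with $\bar u=\kappa u$ and $\bar f=\kappa|\nabla u|^q$, shows that $(P_{\kappa\lambda\omega})$ is solvable. The admissible values of $\lambda$ thus form an interval.

Solvability implies $\lambda[\omega]_*\le A_1$ by Theorem 1, and it follows from $\lambda[\omega]_*<A_0$ by Theorem 2. The last assertion holds because, by (1.2), $[\omega]_*$ is finite if and only if $[\omega]_1$ is. ∎

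## 4. Proof of Theorem 4.

In this section $\varphi\approx\delta$ and $m_Q\approx\ell_Q^{n+1}$.

(i) Here $p>n+1$. By a covering argument, $N(\omega)\approx\sup_Q\ell_Q^{p-n}\omega(5Q)$. By Morrey's embedding and (2.10), this is comparable to the best constant in $(L_A)$. That constant is in turn comparable to the best constant in (1.1): one direction is a cut-off, and the other follows by summing over $Q$ and using the classical Hardy inequality. In particular, $N(\omega)\le C[\omega]_*$.

For the reverse bound we use (2.11). The roots contribute at most $CN(\omega)\|v\|_t^p$, by (2.9) and (2.10). If $Q$ is not a root, then (2.9) and Lemma 1 give
$$|v_Q|\le\sum_{P\succeq Q}\ell_P\gamma_P\le C\|v\|_t\sum_{P\succeq Q}\ell_P^{1-(n+1)/p}\le C\,t^{1-(n+1)/p}\|v\|_t .$$
Therefore
$$[\omega]_t\le CN(\omega)+Ct^{p-n-1}\int\delta\,d\omega,$$
and it remains to let $t\to0$.

(ii) Here $2<p\le n+1$. Assume that $0\in\partial\Omega$, and let
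$$L(r)=\log\frac{3\,\mathrm{diam}\,\Omega}{r},\qquad g(r)=r^{-n-1}L(r)^{-2},\qquad\omega(x)=\min\bigl(\delta(x)^{-p},\,g(|x|)\bigr).$$
Hardy's inequality gives (1.1), and $\int\delta\,\omega\,dx\le\int_\Omega|x|\,g(|x|)\,dx<\infty$. By Theorem 3, it suffices to show that $[\omega]_1=\infty$. Suppose the contrary, and write $B_r=\Omega\cap B(0,r)$.

If $p<n+1$, a cut-off function gives $\nu(B_r)\le Cr^{n+1-p}$. Put $\tau=g(r)^{-1/p}$, which is $o(r)$ as $r\to0$. On the set $\{r/2<|x|<r,\ \delta<\tau\}$ we have $\omega\ge c\,g(r)$. Hence
$$\nu(B_r)\ge c\,g(r)\,r^{n-1}\tau^2=c\,r^{n+1-p}\bigl(r^pg(r)\bigr)^{1-2/p}.$$
This is a contradiction, since $r^pg(r)\to\infty$.

If $p=n+1$, then $\omega=g(|x|)$, and so $\nu(B_r)\ge c/L(r)$ for small $r$. The Lipschitz function $v=\min(1,L(|x|)/L(r))$ is admissible by mollification, and it satisfies $\|v\|_1^p\le CL(r)^{-n}$. Thus $\nu(B_r)\le CL(r)^{-n}$, which is again a contradiction because $n\ge2$. ∎

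## Appendix: Proofs of Lemma 1 and Proposition 1.

*Proof of Lemma 1.* A chain is a finite sequence of cubes of $\mathcal W$ in which consecutive cubes touch. Let $\sigma(Q)$ be the infimum of $\sum\ell_P^{-1}$ over all chains from $Q$ to $Q_0$, both ends included.

Since $\Omega$ is Lipschitz, $x_Q$ can be joined to $x_0$ by a curve along which $\delta\ge c(s+\ell_Q)$, where $s$ is the arclength from $x_Q$. This curve meets boundedly many cubes of each side, and none of side less than $c\ell_Q$. Hence
$$\ell_Q^{-1}\le\sigma(Q)\le C_3\ell_Q^{-1}.$$

For $Q\ne Q_0$, let $Q^+$ minimize $\sigma$ among the finitely many cubes touching $Q$. Then
$$\sigma(Q^+)=\sigma(Q)-\ell_Q^{-1}\le\theta\,\sigma(Q),\qquad\theta=1-1/C_3 .$$
As $\sigma$ is bounded away from $0$, the iteration ends at $Q_0$. Moreover $\ell_{Q^{(j)}}^{-1}\le\sigma(Q^{(j)})\le C_3\theta^j\ell_Q^{-1}$. ∎

*Proof of Proposition 1.* Replacing $h$ by $\min(h,k)$ does not increase $(Dh)_+$. By monotone convergence, we may thus assume that $h$ is bounded. Then $H:=H(h,v)$ is finite, by (2.7) with $s=q<2$.

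Let $F_Q=h_Q^q|v_Q|^p$. For $a,a',b,b'\ge0$ and $a''=\min(a,a')$, convexity gives
$$a^qb^p-a'^qb'^p\le(a^q-a''^q)b^p+a''^q(b^p-b'^p)\le qa^{q-1}(a-a')_+b^p+pa^qb^{p-1}|b-b'| .$$
Consequently,
$$(DF_P)_+\le q\,h_P^{q-1}(Dh_P)_+|v_P|^p+p\,h_P^q|v_P|^{p-1}\ell_P\gamma_P .$$
Next, by (2.1) and (2.7) with $s=q$,
$$H\le\sum_P(DF_P)_+\sum_{Q:\,P\succeq Q}\ell_Q^{-q}m_Q\le C\sum_P(DF_P)_+\,\ell_P^{-q}m_P .$$
Since $\beta(q-1)=2-q$, the assumption on $h$ yields $h_P^q\ell_P^{1-q}\le A^{q-1}h_P/\ell_P$. Hölder's inequality and (2.9) then give
$$H\le C\,H^{1/p}\,H\bigl((Dh)_+,v\bigr)^{1/q}+CA^{q-1}H^{1/q}\|v\|_t .$$
As $H<\infty$ and $(q-1)p=q$, the conclusion follows from Young's inequality. ∎

## References

[1] N. Alaa, M. Pierre, Weak solutions of some quasilinear elliptic equations with data measures, *SIAM J. Math. Anal.* 24 (1993), 23–35.

[2] A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, *J. London Math. Soc.* 34 (1986), 274–290.

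[3] N. Arcozzi, R. Rochberg, E. Sawyer, Carleson measures for analytic Besov spaces, *Rev. Mat. Iberoamericana* 18 (2002), 443–510.

[4] M.-F. Bidaut-Véron, G. Hoang, Q.-H. Nguyen, L. Véron, An elliptic semilinear equation with source term and boundary measure data: the supercritical case, *J. Funct. Anal.* 269 (2015), 1995–2017.

[5] M.-F. Bidaut-Véron, L. Vivier, An elliptic semilinear equation with source term involving boundary measures: the subcritical case, *Rev. Mat. Iberoamericana* 16 (2000), 477–513.

[6] K. Bogdan, Sharp estimates for the Green function in Lipschitz domains, *J. Math. Anal. Appl.* 243 (2000), 326–337.

[7] H. Brezis, X. Cabré, Some simple nonlinear PDE's without solutions, *Boll. Unione Mat. Ital.* (8) 1-B (1998), 223–262.

[8] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, *Indiana Univ. Math. J.* 30 (1981), 621–640.

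[9] J. L. Doob, *Classical Potential Theory and Its Probabilistic Counterpart*, Springer, 1984 (for the standard facts on Green potentials used in Section 3.1).

[10] M. Frazier, I. E. Verbitsky, Positive solutions to Schrödinger's equation and the exponential integrability of the balayage, *Ann. Inst. Fourier* 67 (2017), 1393–1425.

[11] M. Frazier, I. E. Verbitsky, Positive solutions and harmonic measure for Schrödinger operators in uniform domains, arXiv:2011.04083.

[12] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[13] K. Hansson, V. G. Maz'ya, I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, *Ark. Mat.* 37 (1999), 87–120.

[14] D. Jerison, C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, *Adv. Math.* 46 (1982), 80–147.

[15] J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, *Math. Ann.* 283 (1989), 583–630.

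[16] F. López-García, Weighted Korn inequalities on John domains, *Studia Math.* 241 (2018), 17–39.

[17] V. G. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[18] V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, *Ark. Mat.* 33 (1995), 81–115.

[19] Q.-H. Nguyen, N. C. Phuc, Good-$\lambda$ and Muckenhoupt–Wheeden type bounds in quasilinear measure datum problems, with applications, *Math. Ann.* 374 (2019), 67–98; see also arXiv:2003.03724 and arXiv:2003.03725.

[20] T. Nguyen Phuoc, L. Véron, Boundary singularities of solutions to elliptic viscous Hamilton–Jacobi equations, *J. Funct. Anal.* 263 (2012), 1487–1538.

[21] N. C. Phuc, Nonlinear Muckenhoupt–Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations, *Adv. Math.* 250 (2014), 387–419.

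[22] Ph. Souplet, A priori estimates and bifurcation of solutions for a noncoercive elliptic equation with critical growth in the gradient, arXiv preprint, November 2014.
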